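\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\newtheorem{coro}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title[Fractional Faber-Krahn without extension]{The quantitative fractional Faber-Krahn inequality\\ without extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A75, 49Q20, 35R11}
\keywords{Stability of eigenvalues, fractional Laplacian, $K$-functional}

\begin{document}

\begin{abstract}
We give a short proof of the stability estimate of Brasco, Cinti and Vita for the fractional Faber-Krahn inequality. It covers all subcritical exponents and gives an explicit constant, which does not degenerate as the order $s$ tends to $1$. The Caffarelli-Silvestre extension is replaced by the resolvent of the Laplacian, through which a remainder term in the classical P\'olya-Szeg\H{o} inequality passes directly to the fractional one. No extremal function is used.
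\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Faber-Krahn inequality}
Among open subsets of $\R^N$ of given measure, balls have the lowest first Dirichlet eigenvalue. A quantitative form of this fact bounds the excess of the eigenvalue of $\Omega$ from below by a power of the {\it Fraenkel asymmetry}
\[
\A(\Omega)=\inf\left\{\frac{|\Omega\Delta B|}{|\Omega|}\,:\, B \mbox{ ball},\ |B|=|\Omega|\right\}\le 2.
\]
Building on an idea of Hansen and Nadirashvili \cite{HN}, Brasco and De Philippis \cite{BD} obtained the power $3$ with an explicit constant. The optimal power $2$ is due to Brasco, De Philippis and Velichkov \cite{BDV}. Guerra, Machado and Ramos \cite{GMR} recently obtained it with a computable constant.

\subsection{The fractional case}
Throughout the paper $N\ge 2$, $0<s<1$ and $1\le q<2^*_s:=2N/(N-2s)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$ and
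\[
[u]_s^2=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy.
\]
The Poincar\'e-Sobolev constant of a nonempty open set $\Omega$ of finite measure is
\[
\lambda_{s,q}(\Omega)=\inf\Big\{[\varphi]_s^2\,:\,\varphi\in C^\infty_0(\Omega),\ \|\varphi\|_q=1\Big\}.
\]
By the fractional Sobolev inequality and H\"older's inequality, this number is positive, and it is unchanged if $C_0^\infty(\Omega)$ is replaced by its completion for $[\,\cdot\,]_s$. For $q=2$ it is the first Dirichlet eigenvalue of the fractional Laplacian, while $\mathcal T_s=1/\lambda_{s,1}$ is the {\it fractional torsional rigidity}. We set
\[
\theta=\frac2q-1+\frac{2s}{N}\in(0,2)\qquad\mbox{and}\qquad \Lambda_s=|B|^\theta\,\lambda_{s,q}(B),
\]
where $B$ is a ball. By scaling, $\Lambda_s$ does not depend on $B$. The fractional Faber-Krahn inequality reads $|\Omega|^\theta\,\lambda_{s,q}(\Omega)\ge\Lambda_s$. It follows from the rearrangement inequality of Almgren and Lieb \cite{AL}.

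\subsection{Main result}
Our purpose is to give a simple proof of the following theorem of Brasco, Cinti and Vita \cite[Theorem 1.3]{BCV}.

\begin{teo}\label{teo:main}
Let $N\ge2$, $0<s<1$ and $1\le q<2^*_s$. Each nonempty open set $\Omega\subset\R^N$ of finite measure satisfies
\[
|\Omega|^{\frac2q-1+\frac{2s}N}\,\lambda_{s,q}(\Omega)-|B|^{\frac2q-1+\frac{2s}N}\,\lambda_{s,q}(B)\ge\frac{\sigma_1}{1-s}\,\A(\Omega)^{\frac3s},
\]
where $\sigma_1=\sigma_1(N,s,q)>0$ is given by \eqref{sigma}. This constant is uniform as $s\nearrow1$: if $0<s_0<1$ and $q<2^*_{s_0}$, then $\inf_{s_0\le s<1}\sigma_1(N,s,q)>0$.
\end{teo}

As in \cite{BCV}, the case $q=1$ gives an estimate for the torsional rigidity.

\begin{coro}\label{coro:torsion}
For $N$, $s$ and $\Omega$ as above,
\[
\frac{\mathcal T_s(B)}{|B|^{\frac{N+2s}N}}-\frac{\mathcal T_s(\Omega)}{|\Omega|^{\frac{N+2s}N}}\ge\sigma_2\,(1-s)\,\A(\Omega)^{\frac3s},
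\]
where $\sigma_2=\sigma_2(N,s)>0$ is explicit and stays away from $0$ as $s\nearrow 1$.
\end{coro}

\begin{oss}[Other proofs and sharpness]
The power $3/s$ is not optimal. For $q=1$, Kim \cite{Ki} lowered it to $2+1/s$. The optimal power $2$ was reached by Goldman, Novaga and Ruffini \cite{GNR} for $q\in\{1,2\}$, and by Chen, Chen and Hua \cite[Theorem 1.4]{CCH} for all subcritical $q$. Both proofs refine the analysis of the Caffarelli-Silvestre extension made in \cite{BCV}. The paper \cite{GNR} also derives Kim's estimate briefly, from an exact decomposition of the energy of the extension and from boundary estimates in the ball.

Banerjee and Pramanik \cite[Theorem 1.6]{BP} avoid the extension and treat the fractional $p$-Laplacian. They first establish a stability theorem for the nonlocal P\'olya-Szeg\H{o} inequality, which relies on the quantitative nonlocal isoperimetric inequality. The statements quoted from \cite{BP,CCH,GNR} do not give the value of the constant or its behavior as $s\nearrow1$.
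\end{oss}

\subsection{Strategy of the proof}
For $t>0$, consider the penalized Dirichlet integral
\begin{equation}\label{K}
K_t(u)=\min_{v\in H^1(\R^N)}\left\{\|\nabla v\|_2^2+\frac1t\,\|u-v\|_2^2\right\},
\end{equation}
whose minimizer is $v_t=(1-t\Delta)^{-1}u$. Up to a constant factor, $[u]_s^2$ is exactly $\int_0^\infty K_t(u)\,t^{-s}\,dt$. Schwarz symmetrization does not increase $L^2$ distances, so that testing $K_t(u^*)$ with $v_t^*$ gives
\begin{equation}\label{idea}
K_t(u)-K_t(u^*)\ge\|\nabla v_t\|_2^2-\|\nabla v_t^*\|_2^2.
\end{equation}
The right-hand side is a local quantity. Suppose that $u$ almost attains equality in the Faber-Krahn inequality and that $t\le t_0\simeq\A(\Omega)^{3/s}$. Then some low superlevel sets of $v_t$ are close to $\Omega$, and the quantitative isoperimetric inequality makes the right-hand side of \eqref{idea} at least of order $\A(\Omega)^3$. Integration against $t^{-s}\,dt$ on $(0,t_0)$ produces both the power $3/s$ and the factor $1/(1-s)$.

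In \cite{BCV}, the role of the functions $v_t$ is played by the horizontal slices of the extension of \cite{CS}. Those slices are coupled by a vertical derivative, whereas the problems \eqref{K} are independent of each other. Hence we need no weighted Sobolev space, no trace theorem and no symmetrization inequality in the half-space. Since we argue on an arbitrary test function, we also dispense with the existence, continuity and positivity of extremals, and with the reduction to bounded sets. Finally, an elementary Fourier bound replaces the $\Gamma$-convergence argument used for $s\nearrow1$. The only deep result we quote is the quantitative isoperimetric inequality, which is used in \cite{BCV} as well.

\begin{oss}[Origin of the tools]
The functional \eqref{K} is the Moreau envelope of the Dirichlet integral, that is, a quadratic $K$-functional. The integral formula for $[u]_s^2$ is Balakrishnan's formula \cite{Ba}, written for quadratic forms. Applying a nonlinear map to a competitor in a $K$-functional is the basic step of nonlinear interpolation \cite{Ta}; for rearrangements in Besov spaces, see \cite{Ci,Ma}. What we add is the use of this step, with its remainder kept, in the stability problem. The truncation at a level proportional to $\A(\Omega)$ and the transfer of asymmetry to level sets come from \cite{HN,BD}. Their combination with Chebyshev's inequality comes from \cite{BCV}. We prove these steps in full.
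\end{oss}

\subsection{Plan of the paper}
Section \ref{sec:2} lists the classical facts we use and solves \eqref{K}. Section \ref{sec:3} proves \eqref{idea}, and Section \ref{sec:4} estimates its right-hand side. The two are combined in Section \ref{sec:5}. The appendix bounds $(1-s)\,\Lambda_s$.

\section{Preliminaries}\label{sec:2}

\subsection{Rearrangements and perimeters}
We denote by $\omega_N$ the measure of the unit ball, by $P$ the distributional perimeter, and by $E^*$ the ball centered at the origin with $|E^*|=|E|$. For $0\le v\in L^2(\R^N)$, the Schwarz symmetrization $v^*$ is defined by $\{v^*>b\}=\{v>b\}^*$ for $b>0$. Thus $\int G(v^*)\,dx=\int G(v)\,dx$ for every Borel function $G\ge0$ with $G(0)=0$. We use four known facts.

Symmetrization is a contraction \cite[Theorem 3.5]{LL}: for nonnegative $u,v\in L^2(\R^N)$,
\begin{equation}\label{contraction}
\|u^*-v^*\|_2\le\|u-v\|_2.
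\end{equation}
If $0\le v\in H^1(\R^N)$, then $v^*\in H^1(\R^N)$ and the P\'olya-Szeg\H{o} inequality holds \cite[Lemma 7.17]{LL}:
\begin{equation}\label{PS}
D(v):=\|\nabla v\|_2^2-\|\nabla v^*\|_2^2\ge0.
\end{equation}
For such $v$ and every Borel function $g\ge0$, the coarea formula (\cite[Theorem 3.40]{AFP}, applied to truncations of $v$) gives
\begin{equation}\label{coarea}
\int_{\R^N}g(v)\,|\nabla v|\,dx=\int_0^\infty g(b)\,P(\{v>b\})\,db.
\end{equation}
Finally, each measurable set with $0<|E|<\infty$ satisfies the quantitative isoperimetric inequality of \cite{FMP}, which we state with the constant of \cite[Theorem 1.1]{FigMP}:
\begin{equation}\label{iso}
P(E)\ge\big(1+\kappa_N\,\A(E)^2\big)\,P(E^*),\qquad \kappa_N=\frac{\big(2-2^{\frac{N-1}N}\big)^3}{181^2\,N^{14}}.
\end{equation}

\subsection{The penalized problem}
Let $\widehat u$ be the unitary Fourier transform, with kernel $(2\pi)^{-N/2}e^{-i\xi\cdot x}$. The standard Fourier expression of the seminorm \cite[Lemma 3.1]{FLS} can be written as
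\begin{equation}\label{fourier}
[u]_s^2=\gamma_s\,\Gamma(s)\,\Gamma(1-s)\int_{\R^N}|\xi|^{2s}\,|\widehat u|^2\,d\xi,\qquad \gamma_s=\frac{2\,\pi^{N/2}}{4^s\,\Gamma(1+s)\,\Gamma\left(\frac N2+s\right)}.
\end{equation}
Note that $s\mapsto\gamma_s$ is continuous and positive on the closed interval $[0,1]$.

\begin{lm}\label{lm:K}
Let $0\le u\in H^1(\R^N)$. For each $t>0$, problem \eqref{K} has a unique minimizer $v_t$, and $v_t\ge0$. Moreover,
\begin{equation}\label{rep}
[u]_s^2=\gamma_s\int_0^\infty K_t(u)\,\frac{dt}{t^s}
\end{equation}
and
\begin{equation}\label{close}
\|u-v_t\|_2^2\le\frac{(1-s)\,[u]_s^2}{\gamma_s}\,t^s.
\end{equation}
\end{lm}

\begin{proof}
By Plancherel's identity, we have to minimize the integral of $|\xi|^2\,|\widehat v|^2+t^{-1}\,|\widehat u-\widehat v|^2$. Minimizing for each $\xi$ separately, we find the unique solution and the minimum:
\[
\widehat{v_t}=\frac{\widehat u}{1+t\,|\xi|^2},\qquad K_t(u)=\int_{\R^N}\frac{|\xi|^2}{1+t\,|\xi|^2}\,|\widehat u|^2\,d\xi.
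\]
Since $u\ge0$, the function $|v_t|$ is a minimizer too, hence $v_t\ge0$. Formula \eqref{rep} follows from \eqref{fourier}, Tonelli's theorem and Euler's integral
\[
\int_0^\infty\frac{|\xi|^2}{1+t\,|\xi|^2}\,\frac{dt}{t^s}=\Gamma(s)\,\Gamma(1-s)\,|\xi|^{2s}.
\]
As $K_t(u)$ is nonincreasing in $t$, restricting the integral in \eqref{rep} to $(0,t)$ gives
\[
[u]_s^2\ge\gamma_s\,K_t(u)\,\frac{t^{1-s}}{1-s}.
\]
Together with $\|u-v_t\|_2^2\le t\,K_t(u)$, this proves \eqref{close}.
\end{proof}

\section{The fractional Faber-Krahn inequality by penalization}\label{sec:3}

\begin{prop}[Transfer of the remainder]\label{prop:transfer}
Let $u$ and $v_t$ be as in Lemma \ref{lm:K}. Then
\[
K_t(u)-K_t(u^*)\ge D(v_t)\ge0\qquad\mbox{for every }t>0.
\]
\end{prop}

\begin{proof}
The function $v_t^*$ is a competitor for $K_t(u^*)$. By \eqref{contraction},
\[
K_t(u^*)\le\|\nabla v_t^*\|_2^2+\frac1t\,\|u^*-v_t^*\|_2^2\le\|\nabla v_t^*\|_2^2+\frac1t\,\|u-v_t\|_2^2=K_t(u)-D(v_t).\qedhere
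\]
\end{proof}

Dropping the remainder, we recover the Faber-Krahn inequality in the form needed below.

\begin{coro}[Faber-Krahn inequality]
Let $w\ge0$ be Lipschitz, compactly supported and not identically zero. Then
\begin{equation}\label{FK}
[w]_s^2\ge[w^*]_s^2\ge\Lambda_s\,|\{w>0\}|^{-\theta}\,\|w\|_q^2.
\end{equation}
\end{coro}

\begin{proof}
Proposition \ref{prop:transfer} and \eqref{rep} give the first inequality. For the second, let $B$ be a ball containing the closure of $\{w>0\}^*$. Mollifications of $w^*$ at small scales belong to $C_0^\infty(B)$, have seminorm at most $[w^*]_s$, and converge to $w^*$ in $L^q$. Hence $[w^*]_s^2\ge\Lambda_s\,|B|^{-\theta}\,\|w\|_q^2$. Now let $B$ shrink to $\{w>0\}^*$.
\end{proof}

\section{An estimate on level sets}\label{sec:4}

The next statement is purely local. Its proof is a variant of the usual coarea argument, arranged so that no distribution function has to be differentiated.

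\begin{prop}[A remainder term]\label{prop:local}
Let $|\Omega|=1$, $\A=\A(\Omega)>0$ and $\tau>0$. If $0\le v\in H^1(\R^N)$ satisfies
\begin{equation}\label{hyp}
|\{v>b\}\Delta\Omega|\le\frac{\A}4\qquad\mbox{for every }b\in[\tau,2\tau],
\end{equation}
then $D(v)\ge\dfrac49\,\kappa_N\,\tau^2\,\A$.
\end{prop}

\begin{proof}
Set $E_b=\{v>b\}$ and let $b\in[\tau,2\tau]$. By \eqref{hyp},
\begin{equation}\label{volume}
\big||E_b|-1\big|\le\frac\A4\le\frac12.
\end{equation}
If $B$ and $B'$ are concentric balls of measures $1$ and $|E_b|$, then
\[
\A\le|\Omega\Delta B|\le|\Omega\Delta E_b|+|E_b\Delta B'|+|B'\Delta B|\le|E_b\Delta B'|+\frac\A2.
\]
Since $|E_b|\le3/2$, we obtain
\begin{equation}\label{asym}
\A(E_b)\ge\frac\A3\qquad\mbox{for every }b\in[\tau,2\tau].
\end{equation}

Next, write $v^*(x)=f(|x|)$, with $f$ nonincreasing and locally absolutely continuous on $(0,\infty)$. If $f'(r)<0$, then $f$ takes the value $f(r)$ only at $r$. Put $g(f(r))=|f'(r)|$ for these $r$, and $g=0$ at all other values. This defines a Borel function $g\ge 0$ with $g(0)=0$ and $|\nabla v^*|=g(v^*)$ almost everywhere. We have
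\[
|\nabla v|^2\ge2\,g(v)\,|\nabla v|-g(v)^2\qquad\mbox{and}\qquad|\nabla v^*|^2=2\,g(v^*)\,|\nabla v^*|-g(v^*)^2.
\]
We integrate and subtract. The last terms have the same finite integral, so they cancel. Using \eqref{coarea}, and then \eqref{iso} and \eqref{asym}, we get
\begin{equation}\label{gain}
D(v)\ge2\int_0^\infty g(b)\,\big(P(E_b)-P(E_b^*)\big)\,db\ge\frac{2\,\kappa_N\,\A^2}9\int_\tau^{2\tau}g(b)\,P(E_b^*)\,db.
\end{equation}

By \eqref{coarea}, the last integral equals $\int_S|\nabla v^*|^2\,dx$, where $S=\{\tau<v^*\le2\tau\}$. From \eqref{volume} we have $|S|=|E_\tau|-|E_{2\tau}|\le\A/2$ and
\[
P(E_b^*)=N\,\omega_N^{1/N}\,|E_b|^{\frac{N-1}N}\ge1\qquad\mbox{for every }b\in[\tau,2\tau].
\]
Here we used that $N\,\omega_N^{1/N}\ge2$, because the unit ball contains a cube of side $2/N$. Therefore, by \eqref{coarea} and the Cauchy-Schwarz inequality,
\[
\tau^2\le\left(\int_\tau^{2\tau}P(E_b^*)\,db\right)^2=\left(\int_S|\nabla v^*|\,dx\right)^2\le\frac\A2\int_S|\nabla v^*|^2\,dx.
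\]
So the last integral in \eqref{gain} is at least $2\,\tau^2/\A$, and the claim follows.
\end{proof}

\section{Proof of the main result}\label{sec:5}

\subsection{Proof of Theorem \ref{teo:main}}
We prove the theorem with
\begin{equation}\label{sigma}
\sigma_1=L_s\,\min\left\{\frac{\theta}{2^{5+\frac3s}},\ 7\,\kappa_N\left(\frac{\gamma_s\,\theta^2}{2^{16}\,L_s}\right)^{\frac1s}\right\},\qquad\mbox{where }L_s=(1-s)\,\Lambda_s.
\end{equation}
Like the constant of \cite{BCV}, this is a closed expression in $N$, $s$, $q$ and the Poincar\'e-Sobolev constant of the ball. If $q<2^*_{s_0}$ and $s_0\le s<1$, then $\theta$, $\gamma_s$ and $1/s$ lie between positive constants independent of $s$. So does $L_s$, by Lemma \ref{lm:uniform}. This proves the uniformity of $\sigma_1$.

By scaling we may assume $|\Omega|=1$, and we may also assume $\A=\A(\Omega)>0$. Let $\varphi\in C_0^\infty(\Omega)$ with $\|\varphi\|_q=1$, and set $u=|\varphi|$. Since $[u]_s\le[\varphi]_s$, it suffices to prove
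\begin{equation}\label{goal}
[u]_s^2-\Lambda_s\ge\frac{\sigma_1}{1-s}\,\A^{\frac3s}.
\end{equation}
We fix the level
\[
\tau=\frac{\theta\,\A}{64}\le\frac1{16}.
\]

\noindent{\bf Case $[u]_s^2>(1+\tau)\,\Lambda_s$.} Since $\A/2\le1$, inequality \eqref{goal} follows from
\[
[u]_s^2-\Lambda_s>\Lambda_s\,\frac\theta{32}\,\frac\A2\ge\Lambda_s\,\frac\theta{32}\left(\frac\A2\right)^{\frac3s}.
\]

\noindent{\bf Case $[u]_s^2\le(1+\tau)\,\Lambda_s$.} We first show that $\{u>3\tau\}$ fills most of $\Omega$. Let $m$ be its measure and let $w=(u-3\tau)_+$. Then $[w]_s\le[u]_s$. Also $\|w\|_q\ge1-3\tau>0$, because $u\le w+3\tau\,1_\Omega$. Thus \eqref{FK} gives $(1-3\tau)^2\le(1+\tau)\,m^\theta$. As $m\mapsto m^{\theta/2}$ is concave, we deduce
\[
1-4\tau\le\frac{1-3\tau}{1+\tau}\le m^{\frac\theta2}\le1-\frac\theta2\,(1-m),
\]
and therefore
\begin{equation}\label{fill}
|\Omega\setminus\{u>3\tau\}|=1-m\le\frac{8\,\tau}\theta=\frac\A8.
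\end{equation}

Now let $v_t$ be the minimizer for $K_t(u)$, and define $t_0>0$ by
\begin{equation}\label{t0}
t_0^s=\frac{\gamma_s\,\tau^2\,\A}{16\,L_s}=\frac{\gamma_s\,\theta^2}{2^{16}\,L_s}\,\A^3.
\end{equation}
Since $(1-s)\,[u]_s^2\le2\,L_s$, Chebyshev's inequality and \eqref{close} give
\begin{equation}\label{cheb}
\big|\{|u-v_t|>\tau\}\big|\le\frac{2\,L_s\,t^s}{\gamma_s\,\tau^2}\le\frac\A8\qquad\mbox{for }0<t\le t_0.
\end{equation}
Let $x$ belong to neither of the sets measured in \eqref{fill} and \eqref{cheb}. If $x\in\Omega$, then $u(x)>3\tau$, so $v_t(x)>2\tau$. If $x\notin\Omega$, then $u(x)=0$, so $v_t(x)\le\tau$. Hence, for $b\in[\tau,2\tau]$, the set $\{v_t>b\}\Delta\Omega$ is contained in the union of those two sets. This shows that $v_t$ satisfies \eqref{hyp} for $0<t\le t_0$.

By Propositions \ref{prop:transfer} and \ref{prop:local}, the difference $K_t(u)-K_t(u^*)$ is nonnegative for all $t$, and it is at least $\frac49\,\kappa_N\,\tau^2\,\A$ for $t\le t_0$. Moreover, $[u^*]_s^2\ge\Lambda_s$ by \eqref{FK}. From \eqref{rep} and \eqref{t0} we conclude that
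\[
[u]_s^2-\Lambda_s\ge\gamma_s\int_0^\infty\big(K_t(u)-K_t(u^*)\big)\,\frac{dt}{t^s}\ge\frac49\,\kappa_N\,\gamma_s\,\tau^2\,\A\,\frac{t_0^{1-s}}{1-s}=\frac{64}9\,\kappa_N\,\frac{L_s}{1-s}\,t_0.
\]
Inserting the value of $t_0$ gives \eqref{goal}.\qed

\subsection{Proof of Corollary \ref{coro:torsion}}
Take $q=1$ and $|\Omega|=|B|=1$. Theorem \ref{teo:main} says that $\lambda_{s,1}(\Omega)\ge(1+\varepsilon)\,\Lambda_s$, where $\varepsilon=\sigma_1\,\A(\Omega)^{3/s}/L_s$. By \eqref{sigma} we have $\varepsilon\le\theta/32<1$, so
\[
\mathcal T_s(B)-\mathcal T_s(\Omega)\ge\frac{\varepsilon}{(1+\varepsilon)\,\Lambda_s}\ge\frac{\sigma_1}{2\,L_s^2}\,(1-s)\,\A(\Omega)^{\frac3s}.
\]
The constant $\sigma_2=\sigma_1/(2L_s^2)$ stays away from $0$ as $s\nearrow1$, by Theorem \ref{teo:main} and Lemma \ref{lm:uniform}.\qed

\appendix

\section{Bounds for the Poincar\'e-Sobolev constant}

\begin{lm}\label{lm:uniform}
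Let $0<s_0<1$ and $1\le q<2^*_{s_0}$. For $s_0\le s<1$, the quantity $L_s=(1-s)\,\Lambda_s$ lies between two positive constants depending only on $N$, $q$ and $s_0$.
\end{lm}

\begin{proof}
Let $B$ be a ball with $|B|=1$. For $0<a\le1$ set
\[
\ell_a=\inf\left\{\int_{\R^N}|\xi|^{2a}\,|\widehat\varphi|^2\,d\xi\,:\,\varphi\in C_0^\infty(B),\ \|\varphi\|_q=1\right\}<\infty.
\]
Each $\varphi\in C_0^\infty(B)$ satisfies $|\widehat\varphi|^2\le(2\pi)^{-N}\,\|\varphi\|_1^2\le(2\pi)^{-N}\,\|\widehat\varphi\|_2^2$. Since $\omega_N\le2^N$, at most half of the integral of $|\widehat\varphi|^2$ comes from $\{|\xi|\le1\}$. Hence, for $0<a\le a'\le1$,
\[
\int_{\R^N}|\xi|^{2a}\,|\widehat\varphi|^2\,d\xi\le\int_{\{|\xi|>1\}}\big(1+|\xi|^{2a}\big)\,|\widehat\varphi|^2\,d\xi\le2\int_{\R^N}|\xi|^{2a'}\,|\widehat\varphi|^2\,d\xi.
\]
It follows that $\ell_{s_0}/2\le\ell_s\le2\,\ell_1$. By \eqref{fourier},
\[
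L_s=\gamma_s\,\Gamma(s)\,\Gamma(2-s)\,\ell_s.
\]
In particular $\ell_{s_0}>0$, because $\Lambda_{s_0}>0$. The factor in front of $\ell_s$ is continuous and positive on $[s_0,1]$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F. J. Almgren, E. H. Lieb, Symmetric decreasing rearrangement is sometimes continuous, J. Amer. Math. Soc. {\bf 2} (1989), 683--773.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Ba} A. V. Balakrishnan, Fractional powers of closed operators and the semigroups generated by them, Pacific J. Math. {\bf 10} (1960), 419--437.

\bibitem{BP} A. Banerjee, S. Pramanik, Quantitative stability of nonlocal P\'olya-Szeg\"o inequality, Faber-Krahn inequality and Gidas-Ni-Nirenberg symmetry under domain perturbation, preprint (2026), arXiv:2612.15462.

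\bibitem{BCV} L. Brasco, E. Cinti, S. Vita, A quantitative stability estimate for the fractional Faber-Krahn inequality, J. Funct. Anal. {\bf 279} (2020), 108560.

\bibitem{BD} L. Brasco, G. De Philippis, Spectral inequalities in quantitative form, in {\it Shape optimization and spectral theory} (A. Henrot, ed.), De Gruyter Open, 2017, 201--281.

\bibitem{BDV} L. Brasco, G. De Philippis, B. Velichkov, Faber-Krahn inequalities in sharp quantitative form, Duke Math. J. {\bf 164} (2015), 1777--1831.

\bibitem{CS} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations {\bf 32} (2007), 1245--1260.

\bibitem{CCH} H. Chen, R. Chen, B. Hua, Quantitative fractional rearrangement and sharp Faber--Krahn stability, preprint (2026), arXiv:2612.21714.

\bibitem{Ci} A. Cianchi, Rearrangements of functions in Besov spaces, Math. Nachr. {\bf 230} (2001), 19--35.

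\bibitem{FigMP} A. Figalli, F. Maggi, A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, Invent. Math. {\bf 182} (2010), 167--211.

\bibitem{FLS} R. L. Frank, E. H. Lieb, R. Seiringer, Hardy-Lieb-Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. {\bf 21} (2008), 925--950.

\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, Ann. of Math. {\bf 168} (2008), 941--980.

\bibitem{GNR} M. Goldman, M. Novaga, B. Ruffini, The fractional Faber--Krahn inequality in sharp quantitative form, preprint (2026), arXiv:2610.40232.

\bibitem{GMR} A. Guerra, J. M. Machado, J. P. G. Ramos, On the effective sharp stability of the Faber-Krahn inequality, preprint (2026), arXiv:2609.07772.

\bibitem{HN} W. Hansen, N. Nadirashvili, Isoperimetric inequalities in potential theory, Potential Anal. {\bf 3} (1994), 1--14.

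\bibitem{Ki} D. Kim, Quantitative inequalities for the expected lifetime of Brownian motion, Michigan Math. J. {\bf 70} (2021), 615--634.

\bibitem{LL} E. H. Lieb, M. Loss, {\it Analysis}, second edition, Graduate Studies in Mathematics {\bf 14}, American Mathematical Society, 2001.

\bibitem{Ma} J. Mart\'{\i}n, Symmetrization inequalities in the fractional case and Besov embeddings, J. Math. Anal. Appl. {\bf 344} (2008), 99--123.

\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, J. Funct. Anal. {\bf 9} (1972), 469--489.

\end{thebibliography}

\end{document}
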